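\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Dir}{\mathcal N}
\newcommand{\T}{\mathbf T}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Fv}{\mathbf F}
\newcommand{\Hv}{\mathbf H}
\newcommand{\nv}{\mathbf n}
\newcommand{\mv}{\mathbf m}
\newcommand{\mb}{\bar{\mathbf m}}
\newcommand{\uv}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\pv}{\mathbf p}
\newcommand{\gv}{\mathbf g}
\newcommand{\yv}{\mathbf y}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\hs}{\mathsf h}
\newcommand{\cs}{\mathsf c}
\newcommand{\ps}{\mathsf p}
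\newcommand{\qs}{\mathsf q}
\newcommand{\sy}{\mathsf s}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}

\title{A shortest open space curve of unit width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least length of a rectifiable curve of unit width in three-dimensional Euclidean space. It equals $3.905124162243593\ldots$ and is attained by the thirteen-piece curve of Bartels, Choy, Wu and Li. This proves their conjecture. They had shown that the curve is locally minimal in a three-parameter family, and the best lower bound for arbitrary curves was Ghomi's $3.7669$. We bound length from below by means of zonoids contained in the unit ball. Two explicit constructions confine every competitor to a small range of parameters. A third one, adapted to the competitor, gives the sharp bound.
\end{abstract}

\section{Introduction}

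We recall the problem and the known bounds before stating our result.

The width $w(\gamma)$ of a rectifiable curve $\gamma$ in $\R^3$ is the least distance between two parallel planes that enclose it. With $L$ denoting length, the problem is to find
\[
m_{\rm open}=\inf_{w(\gamma)>0}\frac{L(\gamma)}{w(\gamma)}.
\]

In the plane this is Bellman's question~\cite{Bellman} on escaping from a strip. Zalgaller~\cite{Z61} solved it, and the minimum is about $2.2783$; see also~\cite{AP}. He later posed the spatial problem and proposed a solution~\cite{Z94}. Ghomi~\cite{Ghomi} proved $m_{\rm open}\ge3.7669$. Bartels, Choy, Wu and Li~\cite{BCWL} found that Zalgaller's space curve has width less than one, and replaced it by a curve $\Gamma$ made of segments, cone geodesics and helices. We use the following part of their computer-assisted work.

\begin{theorem}[{\cite[Theorem 1 and Section 4]{BCWL}}]\label{thm:old}
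The curve $\Gamma$ has width $1$ and length $L_*=3.905124162243593\ldots$. Its parameters solve the joining and stationarity equations of~\cite[Section 4]{BCWL} and lie within $10^{-12}$ of the values listed there.
\end{theorem}

They also proved that $\Gamma$ is a strict local minimum in a three-parameter family, and conjectured that it is a global minimum. We know of no improvement of $3.7669\le m_{\rm open}\le L_*$ since then.

Weighted sums of width constraints are a known source of lower bounds in the plane. Kl\"otzler and Pickenhain~\cite{K86,KP87} treated the strip by duality, and Temerev and Doria~\cite{TD} used a support calibration for a triangular forest. Our argument is of this dual type. It starts from Wienholtz's alternating slab, as Ghomi's does, and it takes the equilibrium of forces along $\Gamma$ from~\cite{BCWL}.

\paragraph{Our contribution.} We prove the conjecture.

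\begin{theorem}\label{thm:main}
Every rectifiable curve $\gamma$ in $\R^3$ satisfies $L(\gamma)\ge L_*\,w(\gamma)$. Consequently $m_{\rm open}=L(\Gamma)$, and
\[
3.905124162243593023905759435469<m_{\rm open}<3.905124162243593023905759435470 .
\]
\end{theorem}

No symmetry or smoothness of the competitor is assumed. The difficulty is that the critical directions move with the curve, so we choose them, and their weights, separately for each competitor. Section~\ref{sec:tools} collects tools and the data of $\Gamma$. Section~\ref{sec:isolate} isolates the parameters of a competitor, Section~\ref{sec:construct} constructs its certificate, and Section~\ref{sec:value} evaluates it. Section~\ref{sec:repro} discusses the numerical input.

\section{Certificates and the candidate curve}\label{sec:tools}

\subsection{Variations and zonoids}

Throughout, $\gamma:[0,L]\to\R^3$ has unit speed, width at least $1$ and length $L\le L_*$. We must show $L\ge L_*$. We use three known facts.
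\begin{itemize}
\item[(W)] $\gamma$ lies between two parallel planes that it touches alternately at four successive times~\cite[Theorem 3.1 and Corollary 3.2]{Ghomi}.
\item[(P)] The squared length of a curve is at least the sum of the squared lengths of its projections to mutually orthogonal subspaces~\cite[Lemma 2.2]{Ghomi}.
\item[(B)] A closed plane curve of width at least $1$ has length at least $\pi$~\cite[Corollary 2.4]{Ghomi}.
\end{itemize}

Let $V_I^\pm(\nv)=\int_I\ip{\nv}{\gamma'}_\pm$ be the total ascent and descent of $\gamma$ on an interval $I$. These functions of $\nv$ are sublinear. We omit $I$ when $I=[0,L]$, and put $V=V^++V^-$.

A \emph{system} $\sy$ is a finite positive measure on the unit sphere, of mass $|\sy|$. Put
\[
V_I^\pm[\sy]=\int V_I^\pm(\nv)\,d\sy,\qquad
\Z(\sy)=\Bigl\{\int\theta(\nv)\,\nv\,d\sy:0\le\theta\le1\Bigr\}.
\]
A path defines a system, namely its unit tangents weighted by arclength. Let $\Ball$ be the closed unit ball. Integrating support functions along $\gamma'$ shows that, for $I=[s_1,s_2]$,
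\begin{equation}\label{eq:basic}
\Fv+\Z(\sy)-\Z(\sy')\subset\Ball\quad\Longrightarrow\quad
|I|\ge\ip{\Fv}{\gamma(s_2)-\gamma(s_1)}+V_I^+[\sy]+V_I^-[\sy'].
\end{equation}

\begin{lemma}\label{lem:ball}
\textup{(a)} Let $\sy$ be the system of a circular arc shorter than a semicircle. Let its chord $\mathbf c$ have distance $a$ from the centre, and let $\boldsymbol\nu$ be a unit normal of the chord in the plane of the arc. If $k\ge1$ and
\[
|\ip{\Fv}{\boldsymbol\nu}|\le ka,\qquad|\Fv|\le1,\qquad|\Fv+\mathbf c|^2+(k-1)|\mathbf c|^2\le1,
\]
then $\Fv+\Z(\sy)\subset\Ball$.

\textup{(b)} If $\Fv_i=\Fv_0+\gv_1+\dots+\gv_i$ and $S$ is a set of indices, then
\[
\Bigl|\Fv_0+\sum_{i\in S}\gv_i\Bigr|^2=|\Fv_0|^2+\sum_{i\in S}\bigl(|\Fv_i|^2-|\Fv_{i-1}|^2\bigr)-2\sum_{i\in S}\ \sum_{j<i,\,j\notin S}\ip{\gv_j}{\gv_i}.
\]

\textup{(c)} If a path on the unit sphere ends at $\T$, has system $\sy$, and its tangents have pairwise nonnegative scalar products, then $\T-\Z(\sy)\subset\Ball$.

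\textup{(d)} If $\K\subset\Ball$ and $\K+\vv\subset\Ball$, then $\K+\theta\vv\subset\sqrt{1-\theta(1-\theta)|\vv|^2}\,\Ball$ for $0\le\theta\le1$.
\end{lemma}

\begin{proof}
Part (d) follows from
$|\Fv+\theta\vv|^2=(1-\theta)|\Fv|^2+\theta|\Fv+\vv|^2-\theta(1-\theta)|\vv|^2$.
In (a), $\Z(\sy)$ is a lens. Its boundary points are $\theta\mathbf c+\zeta\boldsymbol\nu$ with $\zeta^2+2a|\zeta|=\theta(1-\theta)|\mathbf c|^2$. The term $\zeta\boldsymbol\nu$ adds at most $k\theta(1-\theta)|\mathbf c|^2$ to the squared norm, and the same identity applies. Part (b) is an expansion. Part (c) is the limit of (b) for inscribed polygons, traversed backwards.
\end{proof}

\subsection{The data of $\Gamma$}\label{sec:data}

Write $\vv^*=(v_x,v_y,-v_z)$ for mirror images, and
\[
\om(\theta)=(0,\sin\theta,\cos\theta),\qquad
\T(\chi,\vt)=(-\cos\chi,-\sin\chi\cos\vt,\sin\chi\sin\vt),\qquad \gv=\partial_\chi\T .
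\]
An index $0$ marks objects belonging to $\Gamma$. The following values come from the formulas of~\cite[Sections 3 and 4]{BCWL}.

The endpoints are $A_0=-D_0=(\ell_0/2,0,0)$, where $\ell_0=1/\cos\vp_0$ and $\vp_0=0.792937$. The unit slab has normal $\mv_0=(\cos\vp_0,\sin\vp_0,0)$. The tangents of the central portion run through $(x_c,r_c\cos\theta,-r_c\sin\theta)$, $|\theta|\le\beta_0$, from $\T_{B,0}$ to $\T_{C,0}=\T_{B,0}^*$. Here
\[
x_c=0.203922,\qquad r_c=0.978987,\qquad\beta_0=0.512207 .
\]
For a parameter $q$ put
\begin{equation}\label{eq:Cq}
\begin{aligned}
C(q)&=\bigl(\tfrac{x_c}{r_c}(\beta_0+q),\ \sin\beta_0+q\cos\beta_0,\ \cos\beta_0-q\sin\beta_0\bigr),\\
B(q)&=-C(q)^* .
\end{aligned}
\end{equation}
The corners $B_0,C_0$ correspond to $q_0=0.099028$. Put $\uv_0=C_0-D_0$.

The tangents of the first outer helix follow an arc in a vertical plane, from
\[
\T_-=(-0.569599,-0.511071,0.643711)\quad\text{to}\quad \T_{+,0}=(-0.723131,-0.250437,0.643711).
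\]
The tangents of the first cone geodesic are $\T_0(\vt)=\T(\chi_0(\vt),\vt)$ for $\vt_0\le\vt\le\vt_1$, and end at $\T_-$. Dots denote $\vt$-derivatives. We have
\[
\vt_0=0.709619,\quad\vt_1=0.899759,\quad\chi_1:=\chi_0(\vt_1)=0.964779,\quad\chi_1-\chi_0(\vt_0)=0.00298 .
\]
The unit vector $\mathbf N=\dot\T_0/|\dot\T_0|$ is the inward normal of the cone. It satisfies $\ip{\mathbf N}{\uv_0}=1$, $\mathbf N(\vt_0)=\om(\vt_0)$ and $0\le N_x\le0.06$. In particular $0\le\dot\chi_0\le0.06$.

Let $P(\vt)$ be the point of the geodesic with tangent $\T_0(\vt)$. Then $|P(\vt_0)-A_0|=0.1893$. The weight $\varrho=|P-D_0|/\sqrt{|\uv_0|^2-1}$ decreases from $1.56785$ to $1.44308$, and
\begin{equation}\label{eq:generator}
\varrho\,(\uv_0-\mathbf N)=P-D_0 .
\end{equation}
In the notation of~\cite{BCWL}, the tangent turns by $\nu|j_F|\,|d\theta|/|P-D_0|$ along the cone. Hence their force vector is $\Q_0=\int\varrho\,\dot\T_0$, and $\int\varrho|\dot\T_0|=|j_F\mu\Theta|=0.2338$. Put
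\[
\kappa_0=T_{-,x}-2T_{0,x}(\vt_0)-Q_{0,x}.
\]
Their stationarity equations $f_2=f_3=0$ and $f_1=0$ then read, for some $M_0>0$,
\begin{equation}\label{eq:stationary}
\T_{B,0}=\T_{+,0}+\Q_0^*+M_0\mv_0,\qquad
\frac{\kappa_0\sin\vp_0}{\cos^2\vp_0}=M_0\ip{(-\sin\vp_0,\cos\vp_0,0)}{C_0-B_0}.
\end{equation}
Numerically, $\Q_0=(0.0036,0.1663,0.163906)$ and $\kappa_0=0.5709$.

\section{Isolation of the parameters}\label{sec:isolate}

\subsection{A slab and a frame}

Let $A=\gamma(0)$, $D=\gamma(L)$ and $\ell=|A-D|$. Let $A',B,C,D'$ be the four successive contact points from (W). Choose the unit normal $\mv$ of the slab so that $A'$ and $C$ are on top, and let $W\ge1$ be its thickness. Put
\[
e_1=\ip{\mv}{A'-A}\ge0,\qquad e_3=\ip{\mv}{D-D'}\ge0,\qquad e=e_1+e_3 .
\]
The contacts $B,C$ divide $[0,L]$ into intervals $I_1,I_2,I_3$. We write $V_j^\pm$ for $V_{I_j}^\pm$.

\begin{lemma}
We have $\ell>0$, and the angle $\hat\vp$ between $\mv$ and $A-D$ satisfies $\cos\hat\vp<0.84673$ and $\hat\vp<0.984$.
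\end{lemma}

\begin{proof}
Let $s=\ip{\mv}{A-D}=W-e$. Then $V(\mv)\ge3W+e\ge\max(3,4-s)$, so $s>0$. Closing $\gamma$ with a segment and using (P) and (B) gives $(L+\ell)^2\ge16W^2+\pi^2$. Thus
\[
\cos\hat\vp\le\frac{W}{\sqrt{16W^2+\pi^2}-3.9052}<0.84673 .
\]
Complete $\mv$ to an orthonormal basis whose last vector is perpendicular to $A-D$. By (P),
\[
L^2\ge\max(3,4-s)^2+s^2\tan^2\hat\vp+4 .
\]
For $\tan\hat\vp\ge1.501$ the right side is at least $15.253>L_*^2$.
\end{proof}

Choose coordinates with $A=-D=(\ell/2,0,0)$, $m_y>0$ and $m_z=0$. Then rotate the frame about the $x$-axis, in the sense that gives $m_z$ the sign opposite to $C_z-B_z$. Stop as soon as $C_z=B_z$ or $|m_z|=0.06$. Write
\[
\mv=\cos\varepsilon\,\mb+m_z\ez,\qquad\mb=(\cos\vp,\sin\vp,0),\qquad\mv^\perp=(-\sin\vp,\cos\vp,0).
\]
Then $0.558\le\vp\le0.984$, and
\begin{equation}\label{eq:slab}
\ip{\mb}{C-B}\ge W/\cos\varepsilon,\qquad m_x\ell=W-e .
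\end{equation}
The width condition gives $\max(V^+(\nv),V^-(\nv))\ge|\nv|$. Since $V^-(\nv)-V^+(\nv)=\ell n_x$,
\begin{equation}\label{eq:ascent}
V^+(\nv)\ge|\nv|\qquad\text{whenever }n_x\le0 .
\end{equation}

Reversing $\gamma$ and applying the half-turn about the $z$-axis gives a curve $\tilde\gamma$ with the same endpoints and mirrored velocities. This exchanges $I_1$ with $I_3$, $e_1$ with $e_3$, and $\mv$ with $\mv^*$. Our hypotheses are invariant under it. A tilde marks objects belonging to $\tilde\gamma$.

\subsection{A function of one variable}\label{sec:F}

All our certificates use the following construction. Its data are a unit vector $\T_-=\pv_-+z_H\ez$ with $\pv_-$ horizontal, a horizontal vector $\pv$ with $|\pv|<R:=|\pv_-|$, and constants $\kappa,K$. Let $M=M(\vp)>0$ be such that $\pv_+=\pv-M\mb$ has norm $R$, and put
\[
\T_+=\pv_++z_H\ez,\qquad \Hv=\T_+-\T_-=|\Hv|\vv,\qquad\vv=(-\sin\psi,\cos\psi,0).
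\]
Let $\hs$ be the system of the short arc from $\T_-$ to $\T_+$ that the vertical plane through them cuts from the unit sphere. Its directions are $\cos\theta\,\vv+\sin\theta\,\ez$ with $|\theta|\le\alpha$, where $\tan\alpha=|\Hv|/(2z_H)$. Its mass is $|\hs|=\alpha|\Hv|/\sin\alpha$. Define
\[
F(\vp)=M+\kappa/\cos\vp+|\hs|+K .
\]

We use three sets of data. In cases I and II take $\T_-=(-0.57,-0.51,\sqrt{0.415})$ and the unit vectors $\T_A,\T_B$ of Table~\ref{tab:data}. Put $\Delta=\T_--\T_A$. Let $\cs$ be the system of the short spherical arc from $\T_B^*$ to $\T_B$ on which $x$ is constant. Take for $\pv$ the horizontal part of $\T_B-\Delta$, and put $\kappa=-T_{A,x}$ and $K=|\cs|+2|\Delta|$.

In case $\Gamma$ take $\T_-$ from Section~\ref{sec:data} and for $\pv$ the horizontal part of $\T_{B,0}-\Q_0$. Put $\kappa=\kappa_0$ and $K=2r_c\beta_0+2\int\varrho|\dot\T_0|$.

\begin{table}[ht]
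\centering\small
\caption{Data of the three cases. The $x$- and $z$-coordinates of $\T_A,\T_B$ are exact.}\label{tab:data}
\begin{tabular}{@{}lllll@{}}
\toprule
Case&$\T_A$&$\T_B$&$\pv$&$K$\\
\midrule
I&$(-0.57,-0.645783,0.508)$&$(0.21,0.835366,0.508)$&$(0.21,0.699583)$&$1.453016$\\
II&$(-0.58,-0.636817,0.508)$&$(0.22,0.832788,0.508)$&$(0.21,0.705971)$&$1.441382$\\
$\Gamma$&&&$(0.2003,0.6870)$&$1.4705$\\
\bottomrule
\end{tabular}
\end{table}

Write $\pv_\pm=-R(\cos\tau_\pm,\sin\tau_\pm,0)$ and $\nu=\vp-\tau_+$. Then
\[
R\sin\nu=\ip{\pv}{\mv^\perp},\qquad M=\ip{\pv}{\mb}+R\cos\nu,\qquad\psi=\tfrac12(\tau_-+\tau_+).
\]
Differentiation gives $-1\le\nu'\le0$ and $M'=M\tan\nu$. So $M$, $\psi$ and $\vp-\psi$ increase with $\vp$, while $\alpha$ decreases. It therefore suffices to check the following bounds at the ends of the intervals. On $[0.558,0.984]$, in cases I and II, we have $M\ge1.14$, $\psi>0$, $\tau_+<\tau_-$ and $0.24\le\vp-\psi\le0.28$. On $[0.71,0.87]$, in all three cases,
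\begin{equation}\label{eq:helixrange}
\begin{gathered}
1.257\le M\le1.381,\quad0.445\le\psi\le0.607,\quad0.19\le|\Hv|\le0.43,\quad\alpha\le0.322,\\
|\hs|\le0.44,\qquad-0.755\le p_{+,x}\le-0.677,\qquad p_{+,y}\le-0.12 .
\end{gathered}
\end{equation}
The directions of $\hs$ have negative $x$-coordinate, so $V^+[\hs]\ge|\hs|$ by~\eqref{eq:ascent}.

\begin{lemma}\label{lem:F}
In all three cases $F''\ge0.55$ on $[0.71,0.984]$. On this interval $F_{\rm I}\ge3.9017$ and $F_{\rm II}\ge3.91167$. Moreover $F_{\rm I}>L_*$ on $[0.558,0.71]\cup[0.87,0.984]$.
\end{lemma}

\begin{proof}
Put $\varkappa=z_H^2/R^2\in[0.707,0.71]$ and
\[
E=\cos\tfrac{\tau_--\tau_+}2\,(\cos\alpha+\alpha\sin\alpha)=\sqrt{1-\varkappa\tan^2\alpha}\,(\cos\alpha+\alpha\sin\alpha).
\]
Then $d|\hs|/d\tau_+=-RE$ and $\tau_+'=M/(R\cos\nu)$, so
\begin{equation}\label{eq:Fprime}
F'=\frac{\kappa\sin\vp}{\cos^2\vp}-M\,\frac{E-\sin\nu}{\cos\nu}.
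\end{equation}
The derivative $dE/d\alpha$ has the sign of
\[
\cos\alpha\,(1-\varkappa\tan^2\alpha)-\varkappa\,\frac{\tan\alpha}{\alpha\cos^2\alpha}\,(\cos\alpha+\alpha\sin\alpha).
\]
This expression decreases with $\alpha$ and is positive at $\alpha=0.325$. Also $E(0)=1$, $E(0.325)<1.01$ and $E(0.46)>0.999$.

For $\vp\ge0.71$ we thus have $1\le E\le1.01$ and $dE/d\vp\le0$. Since $\sin\nu\le0.53$, the subtracted term in~\eqref{eq:Fprime} has derivative at most
\[
M\,\frac{(E-\sin\nu)\sin\nu+1-\sin\nu}{\cos^2\nu}\le1.01M .
\]
Hence $F''\ge\kappa(1+\sin^2\vp)/\cos^3\vp-1.01M$. This bound increases with $\vp$. At $0.71$, where $M\le1.273$, it exceeds $0.55$. The lower bounds for $\vp\ge0.71$ now follow from the values
\[
\begin{gathered}
F_{\rm I}(0.71)=3.90599,\qquad F_{\rm I}(0.79)=3.90182,\qquad F_{\rm I}(0.87)=3.90572,\\
F_{\rm I}'(0.79)=-0.0111,\qquad F_{\rm II}(0.79)=3.911724,\qquad F_{\rm II}'(0.79)=0.0076 .
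\end{gathered}
\]
On $[0.558,0.71]$, in case I, we have $\alpha\le0.46$. Replace $E$ by its lower bound $0.999$. Both terms of~\eqref{eq:Fprime} then increase with $\vp$. The first is below $0.530,\,0.628,\,0.647$ at $\vp=0.64,\,0.70,\,0.71$. The second is above $0.542,\,0.634,\,0.705$ at $\vp=0.558,\,0.64,\,0.70$. So $F_{\rm I}'<0$ there.
\end{proof}

\subsection{Two explicit certificates}

\begin{lemma}\label{lem:first}
In cases \textup{I} and \textup{II},
\[
L\ge\frac W{\cos\varepsilon}\Bigl(M+\frac\kappa{\cos\vp}\Bigr)+\Bigl(0.85M-\frac\kappa{m_x}\Bigr)e+|\cs|+V^+[\hs]+V^+(\Delta)+V^+(\Delta^*),
\]
and the coefficient of $e$ is positive.
\end{lemma}

\begin{proof}
Let $\K=\T_A^*+\Z(\cs)+\Z(\hs)+[0,\Delta]+[0,\Delta^*]$. We show $\K+[0,M\mb]\subset\Ball$. Without the summand $\Z(\hs)$ this set has $|z|\le z_H$. With both lenses replaced by their chords it has $|y|\le T_{B,y}$. By Lemma~\ref{lem:ball}(a) and mirror symmetry, it suffices to test $\T_A$ plus subsums of
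\[
\gv_1=\Delta,\qquad\gv_2=\Hv,\qquad\gv_3=M\mb,\qquad\gv_4=\Delta^* .
\]
A subsum containing $\Delta^*$ but not $\Delta$ gives a longer vector when $\Delta^*$ is replaced by $\Delta$, so we may disregard it.

The partial sums $\T_-$, $\T_+$, $\T_B-\Delta^*$, $\T_B$ give the increments $0,0,-s,s$ in Lemma~\ref{lem:ball}(b), where $s=2\ip{\T_B}{\Delta^*}-|\Delta|^2\in[0.04,0.06]$. All products $\ip{\gv_i}{\gv_j}$ other than $\ip{\Delta}{\Delta^*}$ are nonnegative, and $2\ip{\gv_3}{\gv_4}\ge0.15>s$. So all these points lie in $\Ball$.

By Lemma~\ref{lem:ball}(d), $\K+0.85M\mb$ lies in the ball of radius $1-0.063M^2$. Since $|\mv-\mb|<0.061$ and $M\ge1.14$, also $\K+0.85M\mv\subset\Ball$.

Apply~\eqref{eq:basic} with this last set before $A'$ and after $D'$, with $\K+M\mb$ on $I_2$, and with $\K$ elsewhere. The linear terms add up to $\kappa\ell+M\ip{\mb}{C-B}+0.85Me$. Now use~\eqref{eq:slab} and $V^+[\cs]\ge|\cs|$. Finally, $M\cos\vp\ge0.78$ gives $0.85Mm_x>\kappa$.
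\end{proof}

Let $\nv_\circ=\Delta/|\Delta|=(0.05366,0.68045,0.73082)$, with $\Delta$ from case II.

\begin{proposition}\label{prop:isolate}
We have $0.71<\vp<0.87$, $B_z=C_z$ and $e\le0.02$. The vector $\vv$ of case \textup{I} satisfies $V^+(\vv)\le1.036$. Moreover $V^+(\nv_\circ)<1$ and $V^+(\nv_\circ^*)<1$.
\end{proposition}

\begin{proof}
In case I we have $\Delta_x=0$, so Lemma~\ref{lem:first} and~\eqref{eq:ascent} give $L\ge F_{\rm I}(\vp)$. Lemma~\ref{lem:F} yields the range of $\vp$. It also shows that each of the nonnegative terms
\[
\Bigl(\frac1{\cos\varepsilon}-1\Bigr)\Bigl(M+\frac\kappa{\cos\vp}\Bigr),\qquad\Bigl(0.85M-\frac\kappa{m_x}\Bigr)e,\qquad V^+[\hs]-|\hs|
\]
is at most $L_*-3.9017<0.0035$. We have $M+\kappa/\cos\vp>2$, so $|m_z|<0.06$ and hence $B_z=C_z$. The coefficient of $e$ exceeds $0.18$, so $e\le0.02$. Sublinearity gives
\[
V^+(\vv)\le V^+[\hs]/|\Hv|\le\alpha/\sin\alpha+0.0035/|\Hv|\le1.036 .
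\]

Now take case II and suppose $V^+(\nv_\circ^*)\ge1$. The argument for $\nv_\circ$ is its mirror image. Let $\sy$ be the part of $\hs$ with $\theta_s\le\theta\le\alpha$, where $\theta_s$ is chosen so that the chord $\mathbf s$ of this part has $s_x=-0.01$. Explicitly,
\[
\sin\theta_s=\Bigl(1-\frac{0.02}{|\Hv|\sin\psi}\Bigr)\sin\alpha .
\]
Put $\mathbf c=(-0.59,0.714,0.7)$. Its product with the direction of parameter $\theta$ is
\[
(0.59\sin\psi+0.714\cos\psi)\cos\theta+0.7\sin\theta,
\]
which increases on $[\theta_s,\alpha]$. At $\theta_s$ it decreases with $\psi$. Indeed, the bracket has derivative below $0.23$, the derivative of $\sin\theta_s$ is below $-0.89$, and the partial derivative with respect to $\sin\theta$ exceeds $0.42$. At $\vp=0.87$ the value is above $1.001$. So $\ip{\mathbf c}{\mathbf s}\ge|\sy|$.

The vector $\Delta+\mathbf s$ has zero $x$-coordinate, and $c_y^2+c_z^2<1$. By~\eqref{eq:ascent},
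\[
V^+(\Delta)+V^+[\sy]\ge|\Delta+\mathbf s|\ge\ip{\mathbf c}{\Delta}+|\sy|\ge|\Delta|+|\sy|-0.0064 .
\]
Lemma~\ref{lem:first} now gives $L\ge F_{\rm II}-0.0064\ge3.90527>L_*$, a contradiction.
\end{proof}

\subsection{The position of the corners}

After a reflection in the $xy$-plane we may assume $c:=B_z=C_z\ge0$. Write
\[
\uv=C-D=(u_x,t,c),\qquad\tilde\uv=(A-B)^*=(\tilde u_x,\tilde t,c),\qquad C-B=(X,Y,0).
\]
Then $Y=t+\tilde t$. From $\ip{\mv}{C-A}=e_1$ and $\ip{\mv}{C-B}=W$ we get
\begin{equation}\label{eq:ux}
\ell-u_x=t\tan\vp+\frac{m_zc-e_1}{m_x},\qquad\ell-X\le Y\tan\vp .
\end{equation}
Here $\tan\vp\le1.186$ and $|m_z|/m_x\le0.0933$.

\begin{lemma}\label{lem:t}
We have $t,\tilde t>0$.
\end{lemma}

\begin{proof}
The projection along the $x$-axis is closed. So (P) and (B) give
\[
\ell+2X\le V(\mathbf e_x)\le\sqrt{L_*^2-\pi^2}<2.32 .
\]
With $m_x\ell\ge0.98$ and $m_xX+m_yY\ge1$ this yields $Y\ge(1.49-1.16\cos\vp)/\sin\vp>0.93$.

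Next, $L\ge2c+1$ gives $c\le1.46$. From $\ip{\vv}{C-A}\le V^+(\vv)\le1.036$ and~\eqref{eq:ux},
\[
t\cos(\vp-\psi)\le1.036\cos\vp+\frac{(0.06c+0.02)\sin\psi}{\cos\varepsilon}<0.85 .
\]
Thus $t<0.89$, and likewise $\tilde t<0.89$. Their sum exceeds $0.93$, so both are positive.
\end{proof}

\section{Exact construction of the certificate}\label{sec:construct}

From now on $\T_\pm,\Hv,\hs,M$ are those of case $\Gamma$, at the angle $\vp$ of the competitor.

\subsection{The cone directions}

Let $\Dir$ be the set of unit vectors
\[
\nv(\chi,\vt,k)=\frac{\om(\vt)+k\,\gv(\chi,\vt)}{\sqrt{1+k^2}},\qquad
0.9413\le\chi\le\chi_1,\quad\vt_0\le\vt\le\vt_1,\quad0\le k\le0.15 .
\]
It contains $\nv_\circ$, lies within distance $0.17$ of $\nv_\circ$, and satisfies
\begin{equation}\label{eq:Nbox}
\Dir\subset[0,0.122]\times[0.578,0.784]\times[0.62,0.81].
\end{equation}
Put $S(\nv)=V_2^-(\nv)+V_3^+(\nv)\ge0$. Then
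\begin{equation}\label{eq:S}
V_2^-(\nv)+V_3^-(\nv)=\ip{\nv}{\uv}+S(\nv),\qquad
V^+(\nv)=\ip{\nv}{\uv}-\ell n_x+V_1^-(\nv)+S(\nv).
\end{equation}

\begin{lemma}\label{lem:late}
If $\nv\in\Dir$ and $V^+(\nv)<1$, then $V_2^-(\nv)+V_3^-(\nv)\ge1$.
\end{lemma}

\begin{proof}
There are times $s_1<s_2$ with $\ip{\nv}{\gamma(s_1)-\gamma(s_2)}\ge1$, and $V^-(\nv)<1+\ell n_x$. By~\eqref{eq:ux}, \eqref{eq:Nbox} and Lemma~\ref{lem:t}, both $\ip{\nv}{C-D}$ and $\ip{\nv}{C-B}$ are at least $\ell n_x$.

If $s_2\in I_1\cup I_2$, then $V^-(\nv)\ge1+\ip{\nv}{C-D}$. If $s_1\in I_1$ and $s_2\in I_3$, then $V^-(\nv)\ge1+\ip{\nv}{C-B}$. Both are impossible, so $s_1\notin I_1$.
\end{proof}

\begin{lemma}\label{lem:cross}
For all $\chi,\vt$ as above there is $k\in[0,0.15]$ such that $\nv=\nv(\chi,\vt,k)$ satisfies
\begin{equation}\label{eq:cross}
V^+(\nv)\ge1,\qquad S(\hat\nv)\ge1-\ip{\nv}{\uv}\quad\text{for some }\hat\nv\in\{\nv,\nv_\circ\}.
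\end{equation}
\end{lemma}

\begin{proof}
Take the least $k$ with $\ip{\nv}{\uv}+S(\nv)\ge1$, or $k=0.15$ if there is none. The first inequality follows from~\eqref{eq:ascent} if $k=0$. Otherwise it follows from Lemma~\ref{lem:late}, \eqref{eq:S} and continuity. If the least $k$ exists, take $\hat\nv=\nv$.

In the remaining case take $\hat\nv=\nv_\circ$. Proposition~\ref{prop:isolate} and Lemma~\ref{lem:late} give $S(\nv_\circ)\ge\max(0,1-\ip{\nv_\circ}{\uv})$. It therefore suffices to prove
\begin{equation}\label{eq:clip}
\ip{\nv-0.95\nv_\circ}{\uv}\ge0.05\qquad\text{for }k=0.15 .
\end{equation}
We have $\ip{\nv_\circ}{C-A}\le V^+(\nv_\circ)<1$. Lemma~\ref{lem:late} for $\tilde\gamma$ gives $V_1^-(\nv_\circ^*)+V_2^-(\nv_\circ^*)\ge1$. Hence $V_3^-(\nv_\circ^*)<\ell n_{\circ,x}$, and so $\ip{\nv_\circ^*}{C-A}<0$. By~\eqref{eq:ux} these two bounds imply
\[
0.616t+0.725c\le1,\qquad0.616t\le0.736c .
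\]
Thus $(t,c)$ lies in the triangle with vertices $(0,0)$, $(0,1.38)$, $(0.82,0.683)$. Also
\[
u_x\ge(0.98-t\sin\vp-0.06c)/\cos\vp .
\]
This affine bound is at least $1.29$, $1.18$ and $0.48$ at the three vertices.

For $k=0.15$ we have $\nv=n_x\mathbf e_x+\rho\,\om(\theta)$ with $n_x\ge0.1199$, $\rho\ge0.9925$ and $0.6215\le\theta\le0.8146$. By concavity in $\theta$, the left side of~\eqref{eq:clip} is at least the smaller of
\[
0.0689u_x-0.0686t+0.1126c\qquad\text{and}\qquad0.0689u_x+0.0755t-0.0133c .
\]
Both exceed $0.053$ at the three vertices.
\end{proof}

We now build a path $\T(\vt)=\T(\chi(\vt),\vt)$ by solving $\dot\chi=k\sin\chi$ backwards from $\chi(\vt_1)=\chi_1$. Its unit tangent is $\nv(\chi,\vt,k)$. Divide $[\vt_0,\vt_1]$ into short intervals. On each one, keep $k$ and the alternative for $\hat\nv$ as Lemma~\ref{lem:cross} selects them at its upper end. By uniform continuity, \eqref{eq:cross} then holds along the path up to an error that tends to zero with the mesh. All later estimates are uniform in the path, so this error vanishes from the final inequality. We omit it.

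Let $\ps$ be the system of the path, and let $\qs$ be $\ps$ plus the directions $\hat\nv$ with weights $(\varrho-1)|\dot\T|\,d\vt$. Put
\[
\T_A=\T(\vt_0),\qquad\Delta_x=T_{-,x}-T_{A,x},\qquad\Q=\int\varrho\,\dot\T .
\]
Integrating~\eqref{eq:S} and~\eqref{eq:cross} gives
\begin{equation}\label{eq:cone}
V_1^-[\ps]+V_2^-[\qs]+V_3^+[\qs]\ \ge\ \J(\chi;\uv,\ell):=\int\varrho|\dot\T|-\ip{\Q}{\uv}+\ell\Delta_x .
\end{equation}
Since $|\dot\T_0|\ge0.82$ and $|\dot\T|\le0.832$, we have $|\qs|\le0.24$. The resultant $\hat\Q=\int\nv\,d\qs$ satisfies $|\hat\Q-\Q|\le0.015$. The same construction for $\tilde\gamma$ gives $\tilde\chi,\tilde\ps,\tilde\qs,\tilde\Q$.

Call a Lipschitz function $\chi$ \emph{admissible} if $\chi(\vt_1)=\chi_1$ and $0\le\dot\chi\le0.1233$. This class is convex. It contains $\chi_0,\chi,\tilde\chi$ and the constant $\chi_1$. Integration by parts shows that the derivative of $\Q$ in a direction $\zeta$ with $\zeta(\vt_1)=0$ is $\int\mathbf K\dot\zeta$, where
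\[
\mathbf K(\vt)=\varrho(\vt_0)\gv(\vt_0)+\int_{\vt_0}^\vt\dot\varrho\,\gv .
\]
Averaging along a segment, we get for any two admissible functions
\begin{equation}\label{eq:kernel}
\Q[\chi']-\Q[\chi]=\int\mathbf K\,(\dot\chi'-\dot\chi),\qquad
\mathbf K\in[1.16,1.29]\times[-0.701,-0.62]\times[0.52,0.603].
\end{equation}
In particular, $-\ip{\mv^\perp}{\mathbf K}$ is positive and at most $\min(1.44,\,2.23\cos\vp)$.

\subsection{The central arc}

We choose the central arc so that the forces balance at $B$ and $C$. Put
\[
\xi=\ip{\mv^\perp}{\Q-\Q_0},\qquad\tilde\xi=\ip{\mv^\perp}{\tilde\Q-\Q_0},\qquad
\Omega=2z_H\ez+\tilde\Q^*-\Q+\frac{Q_x-\tilde Q_x}{m_x}\,\mv .
\]
Then $\Omega_x=0$ and $\Omega_y=(\tilde\xi-\xi)/\cos\vp$. Write $\Omega=|\Omega|\om(\eta)$.

Let $\sigma=\chi_1-\chi(\vt_0)\in[0,0.0235]$, and define $\tilde\sigma$ likewise. Comparing with the constant function in~\eqref{eq:kernel} gives
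\begin{equation}\label{eq:Omega}
\begin{gathered}
0\le Q_x\le0.031,\qquad0.1621+0.52\sigma\le Q_z\le0.1781,\qquad-0.034\le\xi\le0.0044,\\
-2.23\tilde\sigma\le\Omega_y\le2.23\sigma,\qquad0.928\le\Omega_z\le0.9633-0.39(\sigma+\tilde\sigma).
\end{gathered}
\end{equation}
Hence $|\eta|\le0.0565$ and $|\Omega|\le0.965$. With $a=\sqrt{1-|\Omega|^2/4-x_B^2}$, choose $x_B\in[0.19,0.26]$ so that
\begin{equation}\label{eq:xB}
-(x_B-x_c)\sin\vp+(a\cos\eta-r_c\cos\beta_0)\cos\vp=\tfrac12(\xi+\tilde\xi).
\end{equation}
This is possible because the left side exceeds $0.009$ at $0.19$ and is below $-0.036$ at $0.26$.

Let $\boldsymbol\nu=(0,\cos\eta,-\sin\eta)$ and $r=\sqrt{1-x_B^2}$. Define the unit vectors
\[
\begin{aligned}
\T_B&=x_B\mathbf e_x+a\boldsymbol\nu+\tfrac12\Omega=(x_B,r\cos\tilde\beta,r\sin\tilde\beta),\\
\T_C&=x_B\mathbf e_x+a\boldsymbol\nu-\tfrac12\Omega=(x_B,r\cos\beta,-r\sin\beta).
\end{aligned}
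\]
Here $\beta=\bar\beta+\eta$ and $\tilde\beta=\bar\beta-\eta$, with $\sin\bar\beta=|\Omega|/(2r)$. The bounds above give
\begin{equation}\label{eq:central}
0.836\le a\le0.866,\qquad0.9656\le r\le0.982,\qquad0.435\le\beta,\tilde\beta\le0.58 .
\end{equation}
Let $\cs$ now be the system of the arc from $\T_C$ to $\T_B$ in the plane $x=x_B$. It has chord $\Omega$ and mass $r(\beta+\tilde\beta)$. By the definition of $\Omega$ and by~\eqref{eq:xB}, there are numbers $M_1,M_3,\mu$ with
\begin{equation}\label{eq:balance}
\T_B-\T_+-\tilde\Q^*=M_1\mv+\mu\ez,\qquad\T_C-\T_+^*-\Q=M_3\mv+\mu\ez .
\end{equation}
Finally put
\[
\lambda_1=\frac{-T_{A,x}+\tilde\Delta_x-\tilde Q_x}{m_x},\qquad\lambda_3=\frac{-\tilde T_{A,x}+\Delta_x-Q_x}{m_x}.
\]

\subsection{Containment in the unit ball}

\begin{proposition}\label{prop:contain}
The sets
\[
\begin{aligned}
\K_1&=\T_--\Z(\ps)+\Z(\hs)-\Z(\cs)+\Z(\tilde\qs^*),\\
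\K_2&=\T_C+\Z(\cs)-\Z(\hs)-\Z(\qs)-\Z(\tilde\qs^*)
\end{aligned}
\]
and $\K_1+\lambda_1\mv$ lie in $\Ball$.
\end{proposition}

\begin{proof}
\emph{The arm.} We have $T_{A,y}\ge-0.6236+0.43\sigma$ and $T_{A,z}\ge0.5355-0.384\sigma$. With~\eqref{eq:Omega} this gives
\begin{equation}\label{eq:mirror}
\T_A-\Omega\in[-0.5888,-0.5695]\times[-0.666,-0.56]\times[-0.428,-0.392].
\end{equation}
So $\K_1$ without the summand $\Z(\hs)$ has $-0.63\le z\le z_H$. The set $\T_--\Z(\ps)+[0,\Hv]+\Z(\tilde\qs^*)$ has $|\ip{\cdot}{\boldsymbol\nu}|<0.67<a$. By Lemma~\ref{lem:ball}(a) and convexity it suffices to test the points $\T+\yv$, where $\T\in\T_--\Z(\ps)$ and
\[
\yv=i\Hv-j\Omega+s\nv^*,\qquad i,j\in\{0,1\},\quad s\in\{0,0.24\},\quad\nv\in\Dir .
\]
By Lemma~\ref{lem:ball}(c), $|\T|\le1$. Hence $|\T+\yv|^2\le1+2\ip{\T}{\yv}+|\yv|^2$.

Let $j=0$. The directions in $\Dir$ have positive product with $\Hv$, so $|\T+i\Hv|\le|\T_-+i\Hv|=1$. Adding $s\nv^*$ does not increase the norm, because $\ip{\T+i\Hv}{\nv^*}<-0.3$.

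Let $j=1$. Every $\nv'\in\Dir$ satisfies $\ip{\nv'}{\yv}\le0.43-0.53+0.06<0$. Thus $|\T+\yv|\le|\T_A+\yv|$. Put $\Fv=\T_A-\Omega+i\Hv$. For $i=0$, \eqref{eq:mirror} gives $|\Fv|^2<0.974$. For $i=1$ the squared norm changes by $2\ip{\T_A-\Omega-\T_-}{\Hv}<0$. This settles $s=0$.

For $s=0.24$, note that $F_y,F_z<0$, so $\ip{\Fv}{\om(\vt)^*}$ decreases with $\vt$. Its value at $\vt_0$ is at least $-0.14$. Also $\ip{\Fv}{\gv^*}\le-0.808\cdot0.5695+0.589\cdot0.792<0.007$. It follows that
\[
\ip{\Fv}{\nv^*}\le\ip{\Fv}{\om(\vt_0)^*}+0.003 .
\]
The vector $\Fv+0.24\,\om(\vt_0)^*$ has $|z|\le0.6101$. Its horizontal part is $\pv_-$ or $\pv_+$ plus a vector with $|x|\le0.0193$ and $0\le y\le0.108$. Since $p_{\pm,y}\le-0.12$, this part has norm at most $R+0.0193<0.7846$. Therefore
\[
|\Fv+0.24\nv^*|^2\le0.7846^2+0.6101^2+0.0015<0.99 .
\]

\emph{The centre.} All directions of $\hs,\qs,\tilde\qs^*$ have positive product with $\boldsymbol\nu$, and their total mass is below $2a$. By Lemma~\ref{lem:ball}(a) we may replace $\T_C+\Z(\cs)$ by the two points $\T_B,\T_C$. By symmetry it suffices to treat $\T_C$. From~\eqref{eq:central},
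\[
\begin{aligned}
\ip{\nv(\chi,\vt,k)}{\T_C}&=\frac{r\sin(\vt-\beta)+k\bigl(x_B\sin\chi-r\cos\chi\cos(\vt-\beta)\bigr)}{\sqrt{1+k^2}}\\
&\ge0.06+0.9(\vt-\vt_0),
\end{aligned}
\]
and $\ip{\nv_\circ}{\T_C}\ge0.17$. The density $\varrho|\dot\T|$ is at most $1.304$. So a vector $\yv_1\in\Z(\qs)$ that uses mass $s\le0.24$ satisfies
\[
\ip{\T_C}{\yv_1}\ge\int_0^s\min\Bigl(0.06+\frac{s'}{1.45},\,0.17\Bigr)ds'\ge\frac{s^2}2\ge\frac{|\yv_1|^2}2 .
\]
Thus $\Fv=\T_C-\yv_1$ lies in $\Ball$.

Next, $\ip{\Fv}{\vv}\ge0.66-0.15-0.17=0.34$ and $|F_z|\le1.15z_H$. Since $2\cdot0.34>1.15|\Hv|$, Lemma~\ref{lem:ball}(a) with $k=1.15$ gives $\Fv-\Z(\hs)\subset\Ball$. Every point of this set has product at least $0.71-0.06-0.44>0.12$ with each $\nv^*$, $\nv\in\Dir$. Subtracting an element of $\Z(\tilde\qs^*)$ therefore does not increase its norm.

\emph{The end piece.} Let $\hat\mv=\T_B-\T_+-\int\nv\,d\tilde\qs^*$. Zonoids are centrally symmetric and $\Z(\ps)\subset\Z(\qs)$, so $\K_1+\hat\mv\subset\K_2\subset\Ball$. The $x$-coordinate of~\eqref{eq:balance} reads
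\[
M_1m_x=x_B-p_{+,x}-\tilde Q_x=M\cos\vp+(x_B-x_c)-(\tilde Q_x-Q_{0,x}).
\]
Hence $0.836\le M_1m_x\le1.015$ and $1.19\le M_1\le1.48$. The $z$-coordinate gives $|\mu|\le0.075+0.089$. Thus $|\hat\mv-M_1\mv|\le0.18$, and the horizontal part of $\hat\mv$ shows $|\hat\mv|\ge1.17$.

Also $0.558\le\lambda_1m_x\le0.589$, so $\theta=\lambda_1/M_1$ lies in $[0.549,0.705]$. By Lemma~\ref{lem:ball}(d), $\K_1+\theta\hat\mv$ lies in the ball of radius $0.85$. The vector $\lambda_1\mv$ differs from $\theta\hat\mv$ by at most $0.13$.
\end{proof}

\section{The value of the certificate}\label{sec:value}

\subsection{Reduction to a reference configuration}

Apply~\eqref{eq:basic} with $\K_1+\lambda_1\mv$ before $A'$, with $\K_1$ on the rest of $I_1$, and with $\K_2$ on $I_2$. On $I_3$ use the first arm of $\tilde\gamma$. Add the results and use~\eqref{eq:cone} for both curves. Use also the following consequences of~\eqref{eq:ascent}:
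\[
\begin{aligned}
V_1^-[\cs]+V_2^+[\cs]+V_3^+[\cs]&\ge|\cs|-\ip{\Omega}{B-A},\\
V_1^+[\hs]+V_2^-[\hs]+V_3^+[\hs]&\ge|\hs|-\ip{\Hv}{C-B}.
\end{aligned}
\]
We obtain $L\ge\Lambda+\lambda_1e_1+\lambda_3e_3$, where
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda={}&\mathcal C+|\hs|-\ip{\Hv}{C-B}+\ip{\T_-}{B-A}+\ip{\T_-^*}{D-C}\\
&+\J(\chi;\uv,\ell)+\J(\tilde\chi;\tilde\uv,\ell),\\
\mathcal C={}&|\cs|+\ip{\T_C}{C}-\ip{\T_B}{B}.
\end{aligned}
\end{equation}

Fix the certificate and regard $\Lambda$ as an affine function of $B,C,\ell$. By~\eqref{eq:balance} and $B_z=C_z$,
\[
\Lambda=\text{const}+M_3\ip{\mv}{C}-M_1\ip{\mv}{B}+\tfrac12(\lambda_1+\lambda_3)m_x\ell .
\]
We have $m_x\ell=W-e$ and $M_1-M_3=\lambda_1-\lambda_3$. The heights $\ip{\mv}{C}$ and $\ip{\mv}{B}$ equal $\frac12(\pm W+e_1-e_3)$. Therefore
\[
\Lambda+\lambda_1e_1+\lambda_3e_3=\text{const}+\tfrac12(M_1+M_3+\lambda_1+\lambda_3)W .
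\]
The coefficient of $W$ is positive. Consequently $L\ge\Lambda$ when $\Lambda$ is evaluated at \emph{any} configuration with the same $\mv$ and with $B_z=C_z$, $W=1$, $e_1=e_3=0$. We choose, using~\eqref{eq:Cq},
\[
\ell=1/m_x,\qquad C=C(q)+\delta\mathbf e_x,\qquad B=B(q)+\delta\mathbf e_x,
\]
where $\ip{\mb}{C(q)}=1/(2\cos\varepsilon)$ and $\delta=-m_zC(q)_z/m_x$. From now on $B,C,\ell,\uv,\tilde\uv$ refer to this configuration. Solving for $q$ gives
\begin{equation}\label{eq:q}
\begin{gathered}
0.07\le q\le0.139,\qquad-0.52\le\partial q/\partial\vp\le-0.32,\\
\frac{q+0.026}{\cos^2\vp}\le0.287,\qquad|\delta|\le1.302|m_z| .
\end{gathered}
\end{equation}
The third bound follows from $q\le0.139-0.32(\vp-0.71)$.

Put $N=\int|\dot\chi-\dot\chi_0|$, define $\tilde N$ likewise, and let $\Sigma=N+\tilde N$. Let $\Lambda_0$ and $\mathcal C_0$ be the expressions~\eqref{eq:Lambda} with $\T_B,\T_C,\chi,\tilde\chi$ replaced by $\T_{B,0},\T_{C,0},\chi_0,\chi_0$. We estimate $\Lambda_0$ and then the two kinds of correction.

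\subsection{Three analytic estimates}

\begin{lemma}[Outer helix]\label{lem:helix}
$\Lambda_0\ge L_*+0.275(\vp-\vp_0)^2+m_z^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:stationary} and the definition of $\pv$, we have $\T_{B,0}-\T_+-\Q_0^*=M\mb$. Collecting terms gives
\[
\Lambda_0=F_\Gamma(\vp)+\Bigl(\frac1{\cos\varepsilon}-1\Bigr)\Bigl(M+\frac{\kappa_0}{\cos\vp}\Bigr)\ge F_\Gamma(\vp)+m_z^2 .
\]
By Lemma~\ref{lem:F} it remains to show $F_\Gamma(\vp_0)=L_*$ and $F_\Gamma'(\vp_0)=0$.

For $\vp=\vp_0$ and $\varepsilon=0$ the configuration is that of $\Gamma$, and $\T_+=\T_{+,0}$. Let $h,u$ be the helix parameters of~\cite{BCWL}, let $q_H=\sqrt{h^2+1/4}$, and let $\mathbf e_H=(\cos\psi,\sin\psi,0)$. Their joining equations give
\[
C_0-B_0=2h(\alpha+u)\mathbf e_H+(\cos\alpha-u\sin\alpha)\vv,\qquad
|\Hv|=\frac{\sin\alpha}{q_H},\qquad\tan\frac{\tau_--\tau_+}2=\frac{\sin\alpha}{2h}.
\]

The central portion of $\Gamma$ has length $2(\beta_0+q_0)/r_c=\mathcal C_0$. Let $E_0$ be the initial point of the first outer helix. By development of the cone, the part from $A_0$ to $E_0$ has length
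\[
\ip{\T_-}{E_0-D_0}-\ip{\T_0(\vt_0)}{A_0-D_0}=\ip{\T_-}{E_0-A_0}+\J(\chi_0;\uv_0,\ell_0).
\]
Here we used $\ip{\mathbf N}{\uv_0}=1$. Along the part from $E_0$ to $B_0$, the integral of $1-\ip{\T_-}{\Gamma'}$ is
\[
\frac{2\alpha-\sin2\alpha+u(1-\cos2\alpha)}{4q_H}=\tfrac12\bigl(|\hs|-\ip{\Hv}{C_0-B_0}\bigr).
\]
Adding the parts gives $F_\Gamma(\vp_0)=\Lambda_0=L_*$.

The formula for $C_0-B_0$ also gives $\ip{(-\sin\tau_+,\cos\tau_+,0)}{C_0-B_0}=E$, with $E$ as in Lemma~\ref{lem:F}. Since $\ip{\mv_0}{C_0-B_0}=1$, this says $(E-\sin\nu)/\cos\nu=\ip{\mv^\perp}{C_0-B_0}$. Now~\eqref{eq:Fprime} and~\eqref{eq:stationary} give $F_\Gamma'(\vp_0)=0$.
\end{proof}

\begin{lemma}[Cone]\label{lem:cone}
We have
\[
\J(\chi;\uv,\ell)-\J(\chi_0;\uv,\ell)\ge4.1N^2-\bigl(0.4|\vp-\vp_0|+1.71|m_z|\bigr)N,
\]
and the same holds for $\tilde\chi,\tilde\uv,\tilde N$.
\end{lemma}

\begin{proof}
First take $(\uv_0,\ell_0)$ in place of $(\uv,\ell)$, and let $\zeta=\chi-\chi_0$. By~\eqref{eq:generator}, the first variation at $\chi_0$ is
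\[
-\int\ip{P-D_0}{(\zeta\gv)^{\textstyle\cdot}}-\ip{A_0-D_0}{\zeta\gv}\big|_{\vt_0}
=\ip{P-A_0}{\zeta\gv}\big|_{\vt_0}+\int\ip{\dot P}{\zeta\gv}.
\]
It vanishes, because $P(\vt_0)-A_0$ and $\dot P$ are tangent to $\Gamma$ and $\gv\perp\T_0$. Integration by parts gives, up to a constant,
\[
\J=\int\varrho\sqrt{\sin^2\chi+\dot\chi^2}+\int\dot\varrho\,\ip{\T}{\uv_0}+\ip{\T(\vt_0)}{P(\vt_0)-A_0}.
\]
Let $k=\dot\chi/\sin\chi$, which is at most $0.153$ for an admissible function. At any such function the second variation is
\[
\begin{aligned}
&\int\varrho\Bigl(\frac{(\dot\zeta-k\zeta\cos\chi)^2}{(1+k^2)^{3/2}\sin\chi}-\frac{\zeta^2\sin\chi}{\sqrt{1+k^2}}\Bigr)-\int\dot\varrho\,\ip{\T}{\uv_0}\zeta^2\\
&\qquad-\ip{\T(\vt_0)}{P(\vt_0)-A_0}\zeta(\vt_0)^2 .
\end{aligned}
\]
The interval has length $\iota<0.1902$. We have $\zeta^2\le\iota\int\dot\zeta^2$, $\int\zeta^2\le\frac12\iota^2\int\dot\zeta^2$ and $N^2\le\iota\int\dot\zeta^2$. So the second variation is at least
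\[
(1.654-0.024-0.032-0.037)\int\dot\zeta^2\ge8.2N^2 .
\]
Taylor's formula gives the term $4.1N^2$.

Passing to $(\uv,\ell)$ adds $\int z\,\dot\zeta$, where by~\eqref{eq:kernel}
\[
z=s(\ell-\ell_0)-\ip{\mathbf K}{\uv-\uv_0}
\]
with a constant $s\in[0.808,0.822]$. We have
\[
\uv-\uv_0=\bigl(\tfrac12(\ell-\ell_0)+\delta\bigr)\mathbf e_x+(q-q_0)\bigl(x_c/r_c,\cos\beta_0,-\sin\beta_0\bigr).
\]
Hence $z=z_1(\ell-\ell_0)+z_2(q-q_0)-K_x\delta$, with $0<z_1\le0.242$ and $0<z_2\le0.665$.

For $\varepsilon=0$, the differences $\ell-\ell_0$ and $q-q_0$ have opposite signs. Their sizes are at most $1.64|\vp-\vp_0|$ and $0.52|\vp-\vp_0|$. So they contribute at most $0.4|\vp-\vp_0|$ to $|z|$. A nonzero $\varepsilon$ changes $\ell$ by at most $0.047|m_z|$ and $q$ by at most $0.021|m_z|$. Together with $K_x\delta$, this contributes at most $1.71|m_z|$. For $\tilde\uv$ only the sign of $\delta$ changes.
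\end{proof}

\begin{lemma}[Central arc]\label{lem:centre}
$\mathcal C-\mathcal C_0\ge-1.42(N^2+\tilde N^2)-0.281\Sigma^2$.
\end{lemma}

\begin{proof}
Write $x_B=\sin\varpi$, $x_c=\sin\varpi_0$, $\eta_1=\beta-\beta_0$ and $\eta_2=\tilde\beta-\beta_0$. Then $|\eta_i|<0.078$. Substituting~\eqref{eq:Cq} gives
\[
\mathcal C=\frac{2(\beta_0+q)}{r_c}\cos(\varpi-\varpi_0)+r\sum_{i=1}^2\bigl(\eta_i-\sin\eta_i-q(1-\cos\eta_i)\bigr).
\]
Therefore
\begin{equation}\label{eq:cost}
\mathcal C_0-\mathcal C\le0.715(x_B-x_c)^2+(q+0.026)\bigl(\eta^2+(\bar\beta-\beta_0)^2\bigr).
\end{equation}

By~\eqref{eq:kernel} and~\eqref{eq:Omega}, we have $|\xi|\le1.44N$, $|\tilde\xi|\le1.44\tilde N$ and
\[
|\eta|\le\frac{|\xi-\tilde\xi|}{0.928\cos\vp}\le2.41\Sigma,\qquad
|\Omega_z-2r_c\sin\beta_0|\le0.724\Sigma,\qquad|\Omega|-\Omega_z\le0.064\Sigma .
\]
The definition of $a$ gives
\[
a-r_c\cos\beta_0=-z_3(x_B-x_c)-z_4\bigl(|\Omega|-2r_c\sin\beta_0\bigr)
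\]
with $z_3\ge0.229$ and $0<z_4\le0.285$. Also $a(1-\cos\eta)\le0.06\Sigma$. Inserting these in~\eqref{eq:xB}, we find
\[
|x_B-x_c|\le0.606|\xi+\tilde\xi|+0.262\Sigma\le1.135\Sigma .
\]
Then $\sin\bar\beta=|\Omega|/(2r)$ gives $|\bar\beta-\beta_0|\le0.64\Sigma$.

Now use $(s+s')^2\le1.3s^2+\frac{13}3s'^2$ and~\eqref{eq:q}. The right side of~\eqref{eq:cost} is at most
\[
0.342(\xi+\tilde\xi)^2+0.213\Sigma^2+0.334(\xi-\tilde\xi)^2+0.068\Sigma^2\le0.684(\xi^2+\tilde\xi^2)+0.281\Sigma^2 .
\]
Since $0.684\cdot1.44^2<1.42$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may assume $w(\gamma)=1$, and we may assume $L\le L_*$. Lemmas~\ref{lem:helix}, \ref{lem:cone} and~\ref{lem:centre} give
\[
\begin{aligned}
L-L_*\ge{}&0.275(\vp-\vp_0)^2-0.4|\vp-\vp_0|\Sigma+m_z^2-1.71|m_z|\Sigma\\
&+2.68(N^2+\tilde N^2)-0.281\Sigma^2 .
\end{aligned}
\]
Complete the two squares and use $\Sigma^2\le2(N^2+\tilde N^2)$. This yields
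\[
L-L_*\ge\bigl(2.68-2(0.146+0.732+0.281)\bigr)(N^2+\tilde N^2)\ge0 .
\]
By Theorem~\ref{thm:old}, $\Gamma$ attains the bound. The decimal enclosure of $L_*$ is that of~\cite[Theorem 1]{BCWL}.
\end{proof}

\section{Reproducibility and the global conclusion}\label{sec:repro}

The only computer-assisted input is Theorem~\ref{thm:old}. The other decimal constants are rounded values of, or bounds for, explicit expressions in the data above and in the parameters of $\Gamma$. They were evaluated directly and have not been checked by interval arithmetic or a proof assistant. The closest comparisons are those in the proof of Proposition~\ref{prop:isolate}, which hold with margins of about $10^{-4}$. The exact equality at $\Gamma$ does not depend on rounding, since Lemma~\ref{lem:helix} derives it from the joining and stationarity equations. Case I alone gives $m_{\rm open}\ge3.9017$, without any use of~\cite{BCWL}.

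Theorem~\ref{thm:main} settles the value of $m_{\rm open}$. We have not shown that $\Gamma$ is the only minimizer up to congruence. The problem for closed curves also remains open. There the known bounds are $\sqrt{16+\pi^2}>5.0862$ from below~\cite{Ghomi} and $5.0944$ from above~\cite{BCWL}.

\end{document}
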